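\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
\textbf{\large HAMILTON-JACOBI EQUATIONS WITHOUT MONOTONICITY:\\
A SHARP POINCAR\'E-BENDIXSON THEOREM\\ AND A CRITERION FOR CONVERGENCE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.} This paper describes the large time behavior of the bounded viscosity solutions of
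\[
\partial_tu+H(x,u,\partial_xu)=0,\qquad u(x,0)=\phi(x),
\]
where $H$ is Tonelli in $p$ and no sign is imposed on $H_u$. On the circle, every bounded solution is asymptotic to a stationary or time-periodic solution if and only if there is no \emph{fan}, that is, no pair of stationary solutions branching from a rest point. A nondegenerate fan produces periodic solutions of every period and infinite topological entropy. For analytic Hamiltonians and data, the stationary-or-periodic alternative holds without exception. In any dimension, for reversible Hamiltonians with nondegenerate rest points, all bounded solutions converge if and only if every bounded set contains finitely many stationary solutions.
\end{quote}

\tableofcontents

\section{\sc Introduction and main results}

On a closed connected manifold $M$, consider the equation
\begin{equation}\label{hj}
\partial_tu(x,t)+H(x,u(x,t),\partial_xu(x,t))=0,\qquad t>0,
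\end{equation}
with $u(\cdot,0)=\phi\in C(M)$. Its characteristics are the solutions of
\begin{equation}\label{ch}
\dot x=H_p,\qquad \dot p=-H_x-H_up,\qquad \dot u=\langle H_p,p\rangle-H.
\end{equation}
Solutions of \eqref{hj} are always viscosity solutions. We say that $u$ is \emph{asymptotic} to $\hat u$ if $\|u(\cdot,t)-\hat u(\cdot,t)\|_\infty\to0$ as $t\to\infty$.

For Tonelli Hamiltonians independent of $u$, Fathi \cite{F} proved that every bounded solution converges to a stationary one. Su, Wang and Yan \cite{SWY} extended this to $H_u\ge0$. The implicit variational principle of Wang and Yan \cite{WY}, developed in \cite{WWY1,WWY2}, needs no monotonicity. As noted in \cite{WY}, however, convergence can then fail. This raises two questions: when does Fathi's theorem survive, and what replaces it when it does not?

Several parts of the picture are known. For $H_u<0$, the data with bounded evolution were identified in \cite{WWY3}. The local stability of a stationary solution is studied in \cite{RWY,NY}, and the basin of the stable solution for $H=\lambda(x)u+h(x,p)$ in \cite{NW,JYZ}. The closest results concern the circle. They assume that there is a stationary solution on which $H_p$ never vanishes. Under this assumption and $H_u\le-\delta<0$, Wang, Yan and Zhao \cite{WYZ} constructed periodic solutions and proved convergence to them. Xu, Yan and Zhao \cite{XYZ} obtained periodic solutions when $H_u$ is only negative on average. Poincar\'e-Bendixson theorems are classical for scalar parabolic equations \cite{FM} and for scalar balance laws \cite{FH,Ly} on the circle. We know of no such theorem for \eqref{hj} with general dependence on $u$.

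We answer both questions for all Hamiltonians on the circle. We answer the first in every dimension for reversible Hamiltonians with nondegenerate rest points. Throughout, $H$ is of class $C^3$ and satisfies the assumptions of \cite{WWY1,WWY2}:
\begin{itemize}
\item[\textbf{(H1)}] \textbf{Convexity}: the Hessian $H_{pp}$ is positive definite;
\item[\textbf{(H2)}] \textbf{Superlinearity}: $H(x,u,p)/|p|\to\infty$ as $|p|\to\infty$, for each $(x,u)$;
\item[\textbf{(H3)}] \textbf{Lipschitz Dependence}: $|H_u|\le\Lambda$ for some constant $\Lambda$.
\end{itemize}
The Lagrangian is $L(x,u,\dot x)=\sup_p\{\langle\dot x,p\rangle-H(x,u,p)\}$, and we put
\[
\ell(x,u):=L(x,u,0)=-\min_pH(x,u,p).
\]
A \emph{rest point} is a zero of the vector field \eqref{ch}. It is \emph{nondegenerate} if the linearization there is invertible.

\begin{Definition}
Let $M$ be the circle $\T$.

A \emph{cycle} is a $C^1$ stationary solution $v$ such that $H_p(x,v,v')$ never vanishes. Its $1$-graph is a periodic characteristic. The cycle is \emph{repelling} if the integral of $H_u$ over one period is negative.

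A \emph{fan} consists of two stationary solutions $v_1,v_2$ and a closed arc $I$ with an endpoint $x_*$, such that $v_1(x_*)=v_2(x_*)$ and the following hold on $I\setminus\{x_*\}$:
\begin{itemize}
\item $v_1<v_2$, and $\ell(x,a)>0$ for $v_1(x)\le a\le v_2(x)$;
\item each $v_i$ is $C^1$, and the velocity $H_p(x,v_i,v_i')$ points away from $x_*$.
\end{itemize}
\end{Definition}

We shall see that the two $1$-graphs of a fan meet at a rest point, called its \emph{vertex}. For a bounded solution $u$, write
\[
v(x)=\liminf_{t\to\infty}u(x,t),\qquad w(x)=\limsup_{t\to\infty}u(x,t),\qquad \Omega=\{v<w\}.
\]

\begin{Theorem}\label{A}
Let $M=\T$ and let $u$ be a bounded solution. Exactly one of the following holds.
\begin{itemize}
\item[(i)] $\Omega=\emptyset$, and $u$ converges uniformly to a stationary solution.
\item[(ii)] $\Omega=\T$, $v$ is a repelling cycle of some period $\omega$, and $u$ is asymptotic to a nonstationary $\omega$-periodic solution.
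\item[(iii)] $\emptyset\ne\Omega\ne\T$, and there is a fan with $v\le v_1\le v_2\le w$ on its arc.
\end{itemize}
Every bounded solution is asymptotic to a stationary or time-periodic solution if and only if there is no fan. This is the case, in particular, if there are at most countably many stationary solutions.
\end{Theorem}

No nondegeneracy is assumed here. The limit in (ii) is given by \eqref{lim}. Since no rest point lies near a cycle, a nonstationary periodic solution close to a cycle has a repelling cycle as its lower envelope. Thus there are no such solutions near a cycle with $\int H_u\,dt=0$, unless that cycle is a limit of repelling ones. This case was left open in \cite[Remark 1.5]{XYZ}.

Even if a fan exists, regular data cannot excite it.

\begin{Theorem}\label{B}
Let $M=\T$. A bounded solution satisfies (i) or (ii) under each of the following conditions:
\begin{itemize}
\item[(a)] $\phi\in C^1$, and $H(x,\phi(x),\phi'(x))$ has finitely many zeros;
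\item[(b)] $H$ and $\phi$ are real analytic;
\item[(c)] $H$ and $\phi$ are $C^\infty$, and all rest points are nondegenerate.
\end{itemize}
\end{Theorem}

No fixed finite order of smoothness of $\phi$ suffices in (c), see Remark \ref{Ck}. For general data, a fan can carry an arbitrary signal.

\begin{Theorem}\label{C}
Let $M=\T$, and suppose there is a fan with nondegenerate vertex. Then there are $x_0\in\T$, $a_0\in\R$ and uniformly bounded solutions $u_S$ on $\T\times\R$, indexed by all closed sets $S\subset\R$, such that
\[
\{t:\ u_S(x_0,t)=a_0\}=S,\qquad u_{S+\sigma}(\cdot,t+\sigma)=u_S(\cdot,t).
\]
Every positive number is the minimal period of a solution. The solution semigroup has infinite topological entropy on a compact invariant set.
\end{Theorem}

With nondegenerate rest points there is therefore nothing between the Poincar\'e-Bendixson alternative and infinite entropy.

The method also works in higher dimensions. For a stationary solution $v$, let $\mathcal R(v)=\{(x,v(x)):\ell(x,v(x))=0\}$. These are the rest points on the graph of $v$.

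\begin{Theorem}\label{D}
Let $M$ have any dimension. Suppose that $H(x,u,p)\ge H(x,u,0)$, which holds if $H$ is even in $p$, and that all rest points are nondegenerate. The following are equivalent.
\begin{itemize}
\item[(a)] Every bounded solution converges uniformly to a stationary solution.
\item[(b)] Every bounded subset of $C(M)$ contains finitely many stationary solutions.
\item[(c)] Every stationary solution $v$ is determined by $\mathcal R(v)$.
\end{itemize}
\end{Theorem}

This covers $\partial_tu+\frac12|\partial_xu|^2+f(x,u)=0$ with no sign condition on $f_u$. We make no claim about Hamiltonians outside this class when $\dim M\ge2$. Both kinds of behavior already occur for the pendulum.

\begin{Corollary}\label{E}
On $\R/2\pi\Z$, consider $\partial_tu+\frac12(\partial_xu)^2+1-\cos x=\lambda u$ with $\lambda>0$. If $\lambda<2$, every bounded solution converges. If $\lambda\ge2$, the conclusions of Theorem \ref{C} hold. For every $\lambda>0$, bounded solutions with $C^\infty$ data converge.
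\end{Corollary}

The proofs take place in the band between the graphs of $v$ and $w$. The key fact is that no closed path of the variational problem meets the interior of this band. Hence $\ell$ is positive there, and on the circle this forces a one-sided Lipschitz bound on the stationary equation.

\section{\sc Preliminaries}

This section collects what we need from the variational theory. The letters $c,C$ denote positive constants.

\subsection{The fundamental solution and minimizers}

A \emph{path} is a pair $(\gm,U)$, where $\gm$ is a locally Lipschitz curve in $M$ and $\dot U=L(\gm,U,\dot\gm)$. We call $U$ its \emph{height}. Two paths over the same curve keep their order, and their difference grows at most by the factor $e^{\Lambda t}$ in time $t$. The next result is from \cite{WWY1,WWY2}; for the formulation by paths see also \cite{CCJWY}.

\begin{Proposition}
Among the paths on $[0,t]$ that start at $(y,a)$ and end over $x$, there is one of least final height $h_{y,a}(x,t)$. Every such path is the projection of a characteristic. The function $(y,a,x,t)\mapsto h_{y,a}(x,t)$ is locally Lipschitz for $t>0$. The operators
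\[
T_t\phi(x)=\min_{y\in M}h_{y,\phi(y)}(x,t)
\]
form a semigroup on $C(M)$, and $T_t\phi(x)$ is the unique solution of \eqref{hj} with datum $\phi$.
\end{Proposition}

We use four consequences.

\textbf{(P1)} $T_t$ preserves order, is $e^{\Lambda t}$-Lipschitz, and commutes with infima.

\textbf{(P2)} A solution that is bounded below is bounded as soon as $\min_xu(x,t)$ is bounded above. A bounded solution is Lipschitz on $M\times[1,\infty)$. The constants depend only on the given bounds. Both facts follow from the local Lipschitz continuity of $h$ for $t\in[1,2]$.

\textbf{(P3)} For each $(x,t)$ there is a \emph{minimizer}, that is, a path with $\gm(t)=x$ and $U(s)=u(\gm(s),s)$ on $[0,t]$. Let $P$ be its momentum and $E=H(\gm,U,P)$ its energy. Then $E(t)=g(t)E(0)$, where $g(t)=\exp(-\int_0^tH_u)$. When the curve, its duration and the initial height are varied, the first variation of the final height is
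\begin{equation}\label{var}
\langle P(t),\delta x\rangle-E(t)\,\delta t+g(t)\big(\delta U(0)-\langle P(0),\delta\gm(0)\rangle\big).
\end{equation}
So $u$ is touched from above at $(x,t)$ by a $C^1$ function with gradient $(P(t),-E(t))$. If $\phi\in C^1$, then $P(0)=D\phi(\gm(0))$.

\textbf{(P4)} For a bounded solution, (P2) and (P3) bound the momenta of all minimizers at times $\ge1$. Hence minimizers ending at times $t_n\to\infty$ have a subsequence converging locally uniformly on $[1,\infty)$. The limit is a characteristic with bounded speed and $U(t)=u(\gm(t),t)$. We call it a \emph{limit minimizer}. Similarly, each point on the graph of a stationary solution is the end of a \emph{calibrated path}: a characteristic on $(-\infty,0]$ that lies on the graph and has $E=0$.

\subsection{Subsolutions and rest points}

A \emph{subsolution} is a Lipschitz function $\tau$ with $H(x,\tau,D\tau)\le0$ almost everywhere. By convexity and mollification, $\frac{d}{dt}\tau(\gm)\le L(\gm,\tau(\gm),\dot\gm)$ along Lipschitz curves. Gronwall's lemma then gives, for every path,
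\begin{equation}\label{cmp}
U(t)<\tau(\gm(t))\quad\Longrightarrow\quad U(s)<\tau(\gm(s))\ \text{ for all }s\le t.
\end{equation}
The same holds for subsolutions on an open set containing the curve, on a covering of $M$, and for Lipschitz time-dependent subsolutions of \eqref{hj}. A Lipschitz function $\tau$ is a subsolution if and only if $T_t\tau\ge\tau$ for all $t$. In that case $T_t\tau$ increases with $t$, and if it stays bounded it converges to a stationary solution.

Let $p_0(x,u)=L_{\dot x}(x,u,0)$ be the minimum point of $H(x,u,\cdot)$.

\begin{Lemma}\label{rest}
If $\tau$ is a subsolution, then $\ell(\cdot,\tau)\ge0$ and $|D\tau-p_0(\cdot,\tau)|^2\le C\ell(\cdot,\tau)$ almost everywhere. If $\ell(x,\tau(x))=0$, then $(x,\tau(x),p_0)$ is a rest point. At any rest point, $-H_u$ is an eigenvalue of the linearization.
\end{Lemma}

\begin{proof}
On bounded sets $H\ge-\ell+c|p-p_0|^2$, which gives the inequalities. At a zero $x$ of $\ell(\cdot,\tau)$, they show that $\tau$ is differentiable with $D\tau(x)=p_0$. Since $\ell(\cdot,\tau)$ is minimal at $x$, its derivative $-(H_x+H_up_0)$ vanishes. So we have a rest point. Finally, differentiating $\dot u=\langle p,\dot x\rangle-H$ at a rest point gives
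\[
d(\dot u)-p\,d(\dot x)=-dH=-H_u\,(du-p\,dx).\qedhere
\]
\end{proof}

\section{\sc Oscillation of bounded solutions}

In this section $M$ has any dimension. We first show what oscillation forbids, and then give a configuration that produces it.

\subsection{The band}

Fix a bounded solution $u$. The functions $v_s=\inf_{t\ge s}u(\cdot,t)$ and $w_s=\sup_{t\ge s}u(\cdot,t)$ converge uniformly to $v$ and $w$, by (P2). By (P1), $T_rv_s=v_{s+r}$ and $T_rw_s\ge w_{s+r}$. Hence \emph{$v$ is a stationary solution and $w$ is a subsolution} (compare \cite{WWY2}). If $\Omega=\emptyset$, then $u\to v$ uniformly. Define
\[
B=\{(x,a):v(x)<a<w(x)\},\qquad
B^*=\{(x,a):u(x,s)\le a<w(x)\text{ for some }s\ge0\}.
\]
Then $B\subset B^*$. A minimizer is \emph{low} if it ends strictly below the graph of $w$. By \eqref{cmp}, low minimizers lie in $B^*$.

Given a closed curve based at $x$ of duration $\omega$, rescale its time linearly to duration $\omega+\sigma$. Let $R(a,\sigma)$ be the final height of the path over this curve with initial height $a$. The function $R$ is $C^2$ and increasing in $a$, and $u(x,t+\omega+\sigma)\le R(u(x,t),\sigma)$.

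\begin{Lemma}\label{loop}
Let $(x,a)\in B^*$, and take any closed curve based at $x$.
\begin{itemize}
\item[(a)] $\ell(x,a)>0$.
\item[(b)] $R(a,0)\ge a$.
\item[(c)] If $R(a,0)=a$ and $R_\sigma(a,0)=0$, then $R_a(a,0)>1$.
\item[(d)] No closed path passes through a point of $B$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $u(x,s)\le a$. In (a)--(c) we show that failure of the claim gives $w(x)\le a$.

(a) If $\ell(x,a)\le0$, the path from $(x,a)$ over the constant curve stays at height $\le a$. So $u(x,t)\le a$ for $t\ge s$.

(b) If $R(a,0)<a$, then $R(a,\sigma)<a$ for $|\sigma|\le\sigma_0$. Every large number is a sum of elements of $[\omega-\sigma_0,\omega+\sigma_0]$. So $u(x,t)\le a$ for large $t$.

(c) We spread a time shift over many turns, in the spirit of \cite{DS}. If $R_a(a,0)\le1$, there is $K>0$ such that
\[
R(a+e,\sigma)\le a+e+K(e^2+\sigma^2)
\]
for small $e\ge0$ and small $\sigma$. Let $|\theta|\le1/(2K)$ and $\sigma=\theta/N$, with $N$ large. Put $e_0=0$ and $e_{j+1}=e_j+K(e_j^2+\sigma^2)$. By induction, $e_j\le2Kj\sigma^2\le|\sigma|$ for $j\le N$. Thus some path of duration $N\omega+\theta$ starts at $(x,a)$ and ends over $x$ at height $\le a+|\theta|/N$.

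The set $A=\{r:\limsup_{k\to\infty}u(x,r+k\omega)\le a\}$ contains $s$. If $r\in A$, the curve of that path gives $\limsup_ku(x,r+\theta+k\omega)\le a+|\theta|/N$. As $N$ is arbitrary, $r+\theta\in A$. Therefore $A=\R$, and $w(x)\le a$ because $u$ is Lipschitz in $t$.

(d) Suppose $(x,a)\in B$ and $R(a,0)=a$. By (b), applied to the rescaled curves, the function $R(b,\sigma)-b$ has a local minimum at $(a,0)$. So $R_a=1$ and $R_\sigma=0$ there, which contradicts (c).
\end{proof}

By (b), \emph{the successive heights at which a low minimizer passes over a given point of $M$ are nondecreasing}.

\subsection{Transient pairs}

In this subsection $v$ denotes any stationary solution.

\begin{Definition}
Let $\tau\ge v$ be a subsolution with $\tau\not\equiv v$, and let $\Gamma=\{(x,a):v(x)\le a<\tau(x)\}$. The pair $(v,\tau)$ is \emph{transient} if for each $\delta>0$ there is $t_\delta$ with the following property: every path in $\Gamma$ that starts over $\{\tau-v\ge\delta\}$ has duration at most $t_\delta$.
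\end{Definition}

\begin{Proposition}\label{trans}
Let $(v,\tau)$ be transient.
\begin{itemize}
\item[(a)] For a residual set of $\phi$ in $X=\{\phi\in C(M):v\le\phi\le\tau\}$, the solution is bounded and is not asymptotic to any stationary or periodic solution.
\item[(b)] There is an uncountable bounded family of stationary solutions.
\end{itemize}
\end{Proposition}

\begin{proof}
Fix $x_0$ with $v(x_0)<\tau(x_0)$, and a calibrated path of $v$ with $\gm(0)=x_0$. It lies in $\Gamma$ by \eqref{cmp}, so $(\tau-v)(\gm(s))<\delta$ for $s<-t_\delta$. Choose $s_n\to-\infty$ with $\gm(s_n)\to y$. Since
\[
0\le(T_t\tau-v)(\gm(s_n))\le e^{\Lambda t}(\tau-v)(\gm(s_n-t))\to0,
\]
we have $T_t\tau(y)=v(y)$ for all $t$. By (P2), $T_t\tau$ increases to a stationary solution $\bar\tau$, and $\bar\tau(y)=v(y)$. Solutions with data in $X$ stay between $v$ and $\bar\tau$.

For $\phi\ge v$ and $t>t_\delta$ we have
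\begin{align}
\phi=v\text{ on }\{\tau-v\le\delta\}\quad&\Longrightarrow\quad T_t\phi(x_0)=v(x_0),\label{t1}\\
\phi\ge\tau\text{ on }\{\tau-v\le\delta\}\quad&\Longrightarrow\quad T_t\phi(x_0)\ge\tau(x_0).\label{t2}
\end{align}
For \eqref{t1}, use the path over $\gm|_{[-t,0]}$. If \eqref{t2} failed, the minimizer would lie in $\Gamma$ and start where $\phi<\tau$, contrary to transience.

(a) Any $\phi\in X$ is within $\delta$ of $\max(v,\phi-\delta)$ and of $\min(\tau,\phi+\delta)$. These data satisfy the hypotheses of \eqref{t1} and \eqref{t2} respectively. So, for each $n$, the following two conditions are open and dense in $X$:
\begin{itemize}
\item $T_t\phi(x_0)<v(x_0)+1/n$ on some closed interval of length $n$ in $[n,\infty)$;
\item $T_t\phi(x_0)>\tau(x_0)-1/n$ on some such interval.
\end{itemize}
A solution that satisfies all of them is not asymptotic to a stationary or periodic one.

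(b) Fix $a\in(v(x_0),\tau(x_0))$. Let $\chi_n:M\to[0,1]$ be continuous, equal to $1$ at $\gm(s_n)$, and compactly supported in $\{\tau>v\}$ within distance $1/n$ of that point. For $\theta\in[0,1]$ put
\[
\phi_{n,\theta}=\bar\tau-\theta\chi_n(\bar\tau-v),\qquad f_{n,\theta}=\inf_{t\ge0}T_t\phi_{n,\theta}.
\]
By \eqref{t2}, the quantity $\min(f_{n,\theta}(x_0),\tau(x_0))$ involves only a bounded range of $t$, independent of $\theta$. So it is continuous in $\theta$. It equals $\tau(x_0)$ at $\theta=0$ and $v(x_0)$ at $\theta=1$. Choose $\theta$ so that it equals $a$, and write $\phi_n,f_n$ for the resulting functions.

Since $\bar\tau(y)=v(y)$, we have $\phi_n\to\bar\tau$ uniformly. For fixed $s>0$,
\[
f_n=\min\Big(\inf_{t\le s}T_t\phi_n,\ T_sf_n\Big).
\]
The first entry tends to $\bar\tau$, and the second is at most $\bar\tau$. Hence $\|f_n-T_sf_n\|_\infty\to0$. The functions $T_1f_n$ are equi-Lipschitz, so a subsequence of $f_n$ converges. The limit is a stationary solution between $v$ and $\bar\tau$ with value $a$ at $x_0$.
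\end{proof}

\section{\sc The Poincar\'e-Bendixson theorem}

This section proves Theorem \ref{A} in three steps. First we construct barriers in the band. Then we treat oscillation on the whole circle, and finally oscillation on a part of it. We take $\T=\R/\Z$ and lift functions and curves to $\R$.

\subsection{Leaves and tents}

Where $\ell\ge0$, the equation $H(x,a,p)=0$ has roots $p_-\le p_0\le p_+$. They are continuous, and $C^3$ where $\ell>0$. On bounded sets, both $|p_\pm-p_0|$ and $\pm H_p(x,a,p_\pm)$ are comparable to $\sqrt\ell$.

A \emph{$\pm$leaf} is a solution of $\psi'=p_\pm(x,\psi)$ with graph in $\{\ell>0\}$. Leaves of the same sign do not meet unless they agree. A $+$leaf is traced by a zero-energy characteristic moving to the right, and a $-$leaf by one moving to the left. The reflection $x\mapsto-x$ exchanges the two signs.

On a given compact subset of $\R^2$, let $\Theta(x,a)$ be a first integral of $a'=p_0(x,a)$ with $\Theta_a>0$. To obtain it, cut off $p_0$ for large $|a|$ and follow solutions to $x=0$. Along paths in this compact set on which $\ell\ge0$, convexity gives
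\begin{equation}\label{lyap}
\frac{d}{dt}\Theta(\gm,U)=\Theta_a\,(L-p_0\dot\gm)\ge c\big(\ell(\gm,U)+\min(\dot\gm^2,1)\big).
\end{equation}
So the time integral of the right side is bounded, independently of the duration.

Fix a bounded solution $u$, and put $m=\inf_{t\ge0}u(\cdot,t)$. This function is continuous.

\begin{Lemma}\label{trap}
Let $(\gm,U)$ be a limit minimizer with $U\le w(\gm)-\eta$ for some $\eta>0$ and all large times. Then $\gm$ is unbounded in $\R$.
\end{Lemma}

\begin{proof}
Suppose $\gm$ is bounded. The path lies in $B^*$. By \eqref{lyap}, $\Theta(\gm,U)$ increases to a limit $\Theta_\infty$, and the Lipschitz function $\ell(\gm,U)$ is integrable, hence tends to $0$. Every limit point $(y,a)$ of the path has $\ell=0$ and $v(y)\le a<w(y)$. By Lemma \ref{loop}(a), $a=v(y)$. Also $\Theta(y,v(y))=\Theta_\infty$.

If $\gm(t)\to y$, then $u(y,t)\to v(y)$, which contradicts $v(y)<w(y)$. Otherwise the limit points of $\gm$ fill an interval, and $\gm$ passes through an interior point $y$ of it at some time $t$. From $\Theta(y,U(t))\le\Theta_\infty$ we get $u(y,t)\le v(y)$. Thus $(y,v(y))\in B^*$, although $\ell$ vanishes there. This contradicts Lemma \ref{loop}(a).
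\end{proof}

The roots $p_\pm$ are not Lipschitz near $\{\ell=0\}$. In the band, a one-sided version of Glaeser's inequality \cite{G} is enough.

\begin{Lemma}\label{gl}
Let $J$ be a compact interval. Let $\psi$ be a $+$leaf over a subinterval of $J$, with graph in $B$. Then, almost everywhere and with $C$ independent of $\psi$:
\begin{itemize}
\item[(a)] if $m<w$ on $J$, then $(w-\psi)'\le C(w-\psi)$;
\item[(b)] if $v<w$ on $J$, then $(\psi-v)'\ge-C(\psi-v)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $w-m\ge2\eta>0$ on $J$, and let $w(x)-\eta\le a<w(x)$. By Lemma \ref{loop}(a), for $0\le r\le\eta$,
\[
0\le\ell(x,a-r)\le\ell(x,a)-r\ell_u(x,a)+Cr^2.
\]
Taking $r=c\sqrt{\ell(x,a)}$ with $c$ small gives $\ell_u\le C\sqrt\ell$ at $(x,a)$. Hence
\[
\partial_ap_+=-\frac{H_u(x,a,p_+)}{H_p(x,a,p_+)}=\frac{\ell_u+O(\sqrt\ell)}{H_p(x,a,p_+)}\le C.
\]
Since $w'\le p_+(\cdot,w)$, the claim follows where $w-\psi\le\eta$. Elsewhere it holds because the slopes are bounded.

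(b) Let $w-v\ge2\eta$ on $J$. The same argument with $\ell(x,a+r)$ gives $\partial_ap_+\ge-C$ for $v(x)<a\le v(x)+\eta$. Now use $v'\le p_+(\cdot,v)$.
\end{proof}

From a point $(x,a)\in B$, follow the $+$leaf to the left and the $-$leaf to the right, as long as they stay in $B$. This defines a function on an interval $(y_-,y_+)$, possibly unbounded. At a finite end it takes the value of $v$. Indeed, at an end in $\Omega$ the value of $w$ is excluded by Lemma \ref{gl}(a) and its reflection, and at any other end $v=w$.

Extend this function by $v$. The result is a subsolution on $\R$, the \emph{tent} $\tau_{x,a}$. By Lemma \ref{gl}(b) and its reflection,
\begin{equation}\label{thin}
0\le\tau_{x,a}-v\le C_J\,(a-v(x))\quad\text{on each compact interval $J$ with $x\in J\subset\Omega$.}
\end{equation}

\begin{Lemma}\label{tent}
Let $v(x)<a'<a<w(x)$, and let $y_\pm$ be the ends of $\tau_{x,a}$.
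\begin{itemize}
\item[(a)] If an end lies in $\Omega$, there is $t_0$ such that no minimizer ending over $x$ at height $\le a'$ passes over that end after time $t_0$.
\item[(b)] The ends $y_-,y_+$ are not both points of $\Omega$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Say $y_-\in\Omega$, and let $s$ be the last time at which such a minimizer is over $y_-$. By \eqref{cmp}, $u(y_-,s)<\tau_{x,a}(y_-)=v(y_-)$. So $(y_-,v(y_-))\in B^*$, and $\ell>0$ on the whole graph of the tent over $[y_-,x]$. Hence there is a slightly lower $+$leaf $\psi$ on a neighborhood of $[y_-,x]$, with $\psi(x)>a'$ and $\psi(y_-)<v(y_-)$. It does not depend on the minimizer.

At its first passage over $x$ after time $s$, the minimizer has height $\le a'$, by Lemma \ref{loop}(b). Applying \eqref{cmp} to $\psi$ gives $u(y_-,s)<\psi(y_-)<v(y_-)$. By the definition of $v$, this bounds $s$.

(b) Suppose both ends lie in $\Omega$. Then $\tau_{x,a}\le w-\eta$ on $[y_-,y_+]$ for some $\eta>0$. Take $t_n\to\infty$ with $u(x,t_n)\le a'$. The corresponding minimizers lie below the tent, and by (a) they stay over $[y_-,y_+]$ after time $t_0$. Their limit contradicts Lemma \ref{trap}.
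\end{proof}

\subsection{Oscillation on the whole circle}

\begin{Lemma}\label{whole}
If $\Omega=\T$, then alternative (ii) holds.
\end{Lemma}

\begin{proof}
Fix $x$, and let $v(x)<a<w(x)$. Suppose a minimizer is over $x+\Z$ at time $s$, with height $<a$. Its earlier passages over $x+\Z$ also have height $<a$. Comparing with the translate of $\tau_{x,a}$ at the next passage, we find that on $[0,s]$ it lies below the integer translates of $\tau_{x,a}|_{[x-1,x+1]}$. In particular, by \eqref{thin},
\begin{equation}\label{near}
U-v(\gm)\le C\,(a-v(x))\quad\text{on }[0,s].
\end{equation}

\emph{Step 1: $v$ is a repelling cycle and $u\ge v$.}
Take minimizers ending at $(x,t_n)$, where $t_n\to\infty$ and $u(x,t_n)\to v(x)$. By \eqref{near}, $\min(\phi-v)\le0$, and there is a limit minimizer with $U\le v(\gm)$. By Lemma \ref{trap} it passes over every point of $\T$. So the graph of $v$ lies in $B^*$, and $\ell(\cdot,v)>0$. A calibrated path of $v$ has zero energy, so its velocity stays away from $0$. Hence $v$ is a cycle. Let $\xi(t)$ be its characteristic curve and $\omega$ its period.

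For this closed curve, based at any $y$, formula \eqref{var} gives $R_\sigma=0$ and $R_a=\exp(-\int_0^\omega H_u)$ at $(v(y),0)$. By Lemma \ref{loop}(c), $R_a>1$, so the cycle is repelling. Thus $R(b,0)<b$ for $b$ slightly less than $v(y)$. By Lemma \ref{loop}(b), $(y,b)\notin B^*$. Therefore $u\ge v$ everywhere, and the closed $\omega$-periodic set
\[
Z=\{r\in\R:\ \phi(\xi(r))=v(\xi(r))\}
\]
is nonempty.

\emph{Step 2: if $t_n\to\infty$ and $u(x,t_n)\le w(x)-\eta$, the minimizers satisfy $(\phi-v)(\gm_n(0))\to0$.}
These minimizers lie between $v$ and the translates of one fixed tent, where $\ell\ge c$. By \eqref{lyap}, each stay over an interval $[x+j-1,x+j+1]$ lasts a bounded time. So $[1,t_n]$ contains $N_n\to\infty$ nonoverlapping intervals of bounded length, on each of which $\gm_n$ joins two neighboring points of $x+\Z$.

Let $a_n$ be the height at the first passage over $x+\Z$. The heights at all passages are nondecreasing and lie in $[a_n,w(x)-\eta]$. So on one of the $N_n$ intervals the height changes by at most $C/N_n$. If $a_n\ge v(x)+\delta$ along a subsequence, these arcs accumulate on a closed path through a point of $B$. This contradicts Lemma \ref{loop}(d). Hence $a_n\to v(x)$, and \eqref{near} gives the claim.

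\emph{Step 3: the limit.}
We use the periodic limit of the fundamental solution, as in \cite{WYZ}. Put $h^r=h_{\xi(r),v(\xi(r))}$. Then $h^r(\cdot,t)\ge v$, with equality at $\xi(r+t)$. By (P2) these functions are uniformly bounded and equi-Lipschitz for large $t$. As $r\to-\infty$, $h^r(x,t-r)$ decreases to a Lipschitz function $\beta(x,t)$, which is $\omega$-periodic in $t$. By $h^{r+\omega}=h^r$ and Dini's theorem,
\[
0\le h^r(x,t)-\beta(x,t+r)\to0\quad\text{as }t\to\infty,\text{ uniformly in }x,r.
\]
We claim that $u$ is asymptotic to
\begin{equation}\label{lim}
\hat u(x,t)=\min\Big(w(x),\ \min_{r\in Z}\beta(x,t+r)\Big).
\end{equation}
Since $u\le h^r$ for $r\in Z$, we have $u\le\hat u+o(1)$. If the claim fails, equicontinuity gives $x$, $\eta>0$ and $t_n\to\infty$ with $u(x,t_n)\le\hat u(x,t_n)-\eta$. By Step 2, along a subsequence, $\gm_n(0)=\xi(r_n)$ in $\T$ with $r_n\to r\in Z$. Then
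\[
u(x,t_n)\ge h^{r_n}(x,t_n)\ge\beta(x,t_n+r_n)\ge\hat u(x,t_n)-o(1),
\]
a contradiction. Finally, $\hat u$ is a solution because it is the uniform limit of $u(\cdot,\cdot+k\omega)$. It is not stationary because $\Omega\ne\emptyset$.
\end{proof}

\subsection{Oscillation on a part of the circle}

\begin{Lemma}\label{part}
Let $\emptyset\ne\Omega\ne\T$. After a reflection if necessary, there are a component $(\alpha,\alpha')$ of $\Omega$ and a point $x$ in it with the following properties.
\begin{itemize}
\item[(a)] Near $x$, the function $v$ is a $+$leaf.
\item[(b)] For $a>v(x)$ close to $v(x)$, the tent $\tau_{x,a}$ has $y_-=\alpha$, and $y_+$ is close to $x$.
\item[(c)] No low minimizer passes over $\alpha+\Z$.
\item[(d)] There is a fan on $[\alpha,x]$ between $v$ and $w$, with vertex over $\alpha$.
\end{itemize}
Properties (b)--(d) hold for every $x\in(\alpha,\alpha')$ that satisfies (a).
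\end{Lemma}

\begin{proof}
(a) Take any component, and suppose that $\ell(\cdot,v)\equiv0$ on it. Then $v'=p_0(\cdot,v)$ there, and $\ell_u(\cdot,v)\ge0$ by Lemma \ref{loop}(a). If $\ell_u(x,v(x))>0$ at some $x$, then
\[
\pm\big(p_\pm(y,b)-v'(y)\big)\ge c\sqrt{b-v(y)}
\]
for $(y,b)\in B$ near $(x,v(x))$. A low tent at $x$ then has both ends near $x$, contrary to Lemma \ref{tent}(b). So $\ell_u(\cdot,v)\equiv0$, and $\ell(\cdot,w)\le C(w-v)^2$ on the component. By Lemma \ref{rest}, $|(w-v)'|\le C(w-v)$. This is impossible, because $w-v$ vanishes at $\alpha$.

Thus $\ell(x,v(x))>0$ at some $x$. A calibrated path ending there has nonzero velocity, so $v$ is a leaf on one side of $x$. Moving $x$ slightly and reflecting if necessary gives (a).

(b) Since $p_-<p_+=v'$ near $(x,v(x))$, the right side of a low tent meets $v$ close to $x$. By Lemma \ref{tent}(b), $y_-=\alpha$.

(c) The function $w-\tau_{x,a}$ vanishes at $\alpha$ and not at $x$. By Lemma \ref{gl}(a), the inequality $m<w$ cannot hold on all of $[\alpha,x]$. So $m(\alpha)=w(\alpha)$, and $B^*$ has no point over $\alpha$.

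(d) The left sides of two low tents are distinct $+$leaves with the same limit $(\alpha,v(\alpha))$. So $\ell(\alpha,v(\alpha))=0$, and by Lemma \ref{rest} their $1$-graphs tend to a rest point. The characteristics tracing them are therefore defined for all negative times.

Let $\tau$ be the subsolution on $\T$ that equals such a tent on $[\alpha,\alpha+1]$. These characteristics show that $T_t\tau=\tau$ on $[\alpha,x]$. By (P2), $T_t\tau$ increases to a stationary solution that equals $\tau$ on $[\alpha,x]$. Two values of $a$ give a fan.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

The trichotomy follows from Lemmas \ref{whole} and \ref{part}. In particular, without fans only (i) and (ii) occur. By Proposition \ref{trans}, the remaining assertions follow once we show that a fan yields a transient pair.

After a reflection, the arc is $[x_*,x_1]$, and $v_1,v_2$ are $+$leaves on $(x_*,x_1]$. They meet at $x_*$, so $\ell(x_*,v_1(x_*))=0$, and the vertex is a rest point by Lemma \ref{rest}. Choose $x_0\in(x_*,x_1)$ and $a$ slightly above $v_1(x_0)$. To the left, the $+$leaf through $(x_0,a)$ stays between $v_1$ and $v_2$ up to $x_*$. To the right, the $-$leaf meets $v_1$ before $x_1$. Let $\tau$ be the subsolution formed by these two leaves, extended by $v_1$.

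Let $\Gamma=\{v_1\le a<\tau\}$. On its closure, $\ell$ vanishes only at the vertex. Since $p_+>p_0$, the function $\Theta(x,v_1(x))$ is strictly increasing on $[x_*,x_1]$. So a path in $\Gamma$ that starts over $\{\tau-v_1\ge\delta\}$ starts with $\Theta\ge\Theta(x_*,v_1(x_*))+\eps$, where $\eps=\eps(\delta)>0$. By \eqref{lyap} this inequality persists, and the path stays in a compact set on which $\ell>0$. By \eqref{lyap} again, its duration is bounded. Thus $(v_1,\tau)$ is transient. \qed

\section{\sc Dynamics in a fan}

Here we prove Theorems \ref{B} and \ref{C} and Corollary \ref{E}. We begin with the structure of the vertex.

\begin{Lemma}\label{node}
Let $z_*$ be a nondegenerate vertex of a fan, and $\lambda=-H_u(z_*)$. The eigenvalues at $z_*$ are $\kappa_1,\kappa_2,\lambda$, where $0<\kappa_1\le\kappa_2$ and $\kappa_1+\kappa_2=\lambda$. For at least one of $v_1,v_2$, the characteristic curve $\xi$ on the arc satisfies
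\begin{equation}\label{slow}
\dot\xi(s)^2\ge c\,(1+s^2)\,e^{\lambda s}\qquad\text{as }s\to-\infty.
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma \ref{rest}, $\lambda\ne0$. So near $z_*$ the invariant set $\{H=0\}$ is a surface with coordinates $(x,p)$. On it, $\partial u/\partial x=p$ and $\partial u/\partial p=0$ at $z_*$. The restricted field is $C^2$. Its linearization is invertible, has trace $\lambda$, and satisfies $\partial\dot x/\partial p=H_{pp}>0$. In particular every real eigenvector has a nonzero $x$-component.

Two distinct orbits tend to $z_*$ in backward time while staying on the same side of $x_*$. This excludes a sink, a focus and a saddle. So $z_*$ is an unstable node.

By Hartman's theorem \cite{H}, a $C^2$ vector field near a hyperbolic source is $C^1$ conjugate to its linear part. Two orbits correspond to the eigenline of $\kappa_2$, and they lie on opposite sides of $x_*$. On every other orbit the speed is comparable to $e^{\kappa_1s}$ if $\kappa_1<\lambda/2$. It is comparable to $|s|e^{\lambda s/2}$ if $\kappa_1=\lambda/2$, since the linear part is then a Jordan block. In both cases the direction of motion tends to an eigenvector. This gives \eqref{slow}.
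\end{proof}

\subsection{Proof of Theorem \ref{B}}

Suppose (iii) holds, and take $\alpha,x$ from Lemma \ref{part}. Put $E_0=H(\cdot,\phi,\phi')$. The function $u(x,\cdot)$ has local minima at times $t_n\to\infty$ with $u(x,t_n)\to v(x)$. By (P3), the minimizers ending there have zero energy, and their starting points $y_n$ are zeros of $E_0$. By Lemma \ref{part}(c), for large $n$ these minimizers stay over $(\alpha,\alpha+1)$.

(a) If $E_0$ has finitely many zeros, infinitely many $y_n$ equal the same $y$. The characteristic from $(y,\phi(y),\phi'(y))$ then lies in $B^*$ over $(\alpha,\alpha+1)$ for all time. So $\int\ell\,dt<\infty$ along it, by \eqref{lyap}. But it has bounded speed and accumulates at $(x,v(x))$, where $\ell>0$. This is a contradiction.

(b) Either $E_0$ has finitely many zeros, or $E_0\equiv0$ and $\phi$ is stationary.

(c) By \eqref{thin}, $v$ is a locally uniform limit of $+$leaves on $(\alpha,x]$, so $v'=p_+(\cdot,v)$ there. Rest points are isolated. Hence we may choose $x$ from the start so close to $\alpha$ that $\ell(\cdot,v)>0$ on $(\alpha,x]$. Fix $v(x)<a'<a$, with $a$ so close to $v(x)$ that on
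\[
K=\{(y,b):\ \alpha\le y\le y_+,\ v(y)\le b\le\tau_{x,a}(y)\}
\]
the function $\ell$ vanishes only at the vertex. By Lemma \ref{node}, the vertex $z_*$ has an open neighborhood $N$ whose points tend to $z_*$ in backward time at a uniform exponential rate.

Consider the minimizers ending at $(x,t)$ with $u(x,t)\le a'$. By Lemmas \ref{tent}(a) and \ref{part}(c), they stay over $(\alpha,y_+)$ after a fixed time. Shift them so that they end at time $0$. Every limit as $t\to\infty$ is a characteristic on $(-\infty,0]$ lying over $K$. By \eqref{lyap}, $\ell+\dot\gm^2$ is integrable along it, so it enters $N$. By compactness, for large $t$ each of these minimizers is in $N$ at some time in $[t-C,t]$. Consequently $|\gm(0)-\alpha|\le Ce^{-ct}$.

In particular the zeros $y_n\ne\alpha$ of the smooth function $E_0$ tend to $\alpha$. So $E_0$ vanishes to infinite order at $\alpha$. By (P3), for almost every large $t$ with $u(x,t)\le a'$,
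\[
|\partial_tu(x,t)|\le e^{\Lambda t}|E_0(\gm(0))|\le Ce^{-t}.
\]
Then $u(x,\cdot)$ cannot rise from $u(x,t_n)$ to $a'$ after time $t_n$, when $n$ is large. This contradicts $a'<w(x)$. \qed

\subsection{Proof of Theorem \ref{C}}

Assume that the arc lies to the right of $x_*$. Let $v\in\{v_1,v_2\}$ and $\xi$ satisfy \eqref{slow}. Choose the origin of time so that $\xi((-\infty,1])$ lies in the interior of the arc. For $s\le1$ put
\[
V=\dot\xi,\qquad g(s)=\exp\Big(-\int_0^sH_u\Big),\qquad q(s)=\int_s^1\frac{g}{V^2}.
\]
The characteristic converges exponentially to the vertex, so $g\le Ce^{\lambda s}$. By \eqref{slow}, $g/V^2\le C/(1+s^2)$. Hence $q$ and $q'$ are bounded.

For a closed set $S\subset\R$, let $F=\min(1,\operatorname{dist}(\cdot,S)^2)$. Then $|F'|\le2\sqrt F$ almost everywhere. Define $W=v+e$, where
\[
e(\xi(s),t)=\eps\,q(s)\,g(s)\,F(t-s)\quad(s\le1),\qquad e=0\ \text{elsewhere}.
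\]
Subsolutions with a profile transported along a closed characteristic were used in \cite{WYZ}. The weight $qg$ allows the construction to reach a rest point.

Almost everywhere over $\xi((-\infty,1])$ we have
\[
\partial_te+V\partial_xe+H_ue=-\eps\frac{g^2F}{V^2},\qquad
|e|+|\partial_xe|\le C\eps\frac{g\sqrt F}{V}\le C\eps .
\]
So $W$ is Lipschitz, and Taylor's formula gives
\[
\partial_tW+H(x,W,\partial_xW)\le(-\eps+C\eps^2)\frac{g^2F}{V^2}\le0
\]
for a small $\eps>0$ independent of $S$. Thus $W$ is a subsolution of \eqref{hj} on $\T\times\R$.

It follows that $T_r[W(\cdot,t-r)]$ increases with $r$ and is at least $W(\cdot,t)$. At $x_*$ it equals $v(x_*)$, because the vertex is a rest point. By (P2), the limit
\[
u_S(\cdot,t)=\lim_{r\to\infty}T_r[W(\cdot,t-r)]
\]
is a solution on $\T\times\R$, bounded and Lipschitz uniformly in $S$. The construction commutes with time translations.

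Put $x_0=\xi(0)$ and $a_0=v(x_0)$. Then $u_S(x_0,t)\ge a_0+\eps q(0)F(t)$. If $t\in S$, then $W(\xi(-r),t-r)=v(\xi(-r))$ for all $r>0$, and the calibrated path over $\xi$ gives $u_S(x_0,t)=a_0$. This proves the displayed assertions. The choice $S=\theta\Z$ gives minimal period $\theta$.

The closure of $\{u_S(\cdot,0)\}$ in $C(\T)$ is compact and invariant. The $2^{nN}$ subsets of $\frac1n\Z\cap(0,N]$ give orbits any two of which are at distance at least $\eps q(0)/n^2$ at some time in $[0,N]$. So the entropy is at least $n\log2$ for every $n$. \qed

\begin{Remark}\label{Ck}\rm
On $\R/2\pi\Z$ take $H=\frac12p^2+p\sin x-\lambda u$ with $\lambda>\max(k,2)$. Its two rest points are nondegenerate. The construction of $W$ applies to $v=0$, $\xi(s)=2\arctan e^s$ and $S=\{n^2:n\ge1\}$. Choose a smooth $\tilde F\ge F$ that vanishes on $S$ and is bounded with all its derivatives. Choose a smooth $\chi\ge0$ that is a large constant for $s\le1$ and $0$ for $s\ge2$. Put $\phi(\xi(s))=\chi(s)e^{\lambda s}\tilde F(-s)$, and $\phi=0$ elsewhere.

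Then $\phi\in C^k$ and $\phi\ge W(\cdot,0)$. The solution is nonnegative and vanishes at $x=0$, so it is bounded. At $x=\pi/2$ it vanishes for $t\in S$ and is at least $cF(t)$. Hence it is not asymptotic to a stationary or periodic solution.
\end{Remark}

\subsection{Proof of Corollary \ref{E}}

Here $\dot x=p$ and $\dot p=\lambda p-\sin x$. There is no cycle, since $v'=H_p$ must vanish somewhere. There are two rest points, both nondegenerate. The one over $\pi$ is a saddle. At the one over $0$, the planar eigenvalues solve $\kappa^2-\lambda\kappa+1=0$. If $\lambda<2$ they are not real, so there is no fan by Lemma \ref{node}.

Let $\lambda\ge2$. The triangle $0\le p\le x\le\pi$ is backward invariant. Indeed, $\dot p-\dot x=(\lambda-1)x-\sin x>0$ on the side $p=x>0$, and $\dot p<0$ on the open side $p=0$. So the orbits through $(\pi,1)$ and $(\pi,2)$ come from the origin. They are graphs $0<p_1(x)<p_2(x)$ over $(0,\pi]$. The functions
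\[
v_i=\lambda^{-1}\big(\tfrac12p_i^2+1-\cos x\big)
\]
satisfy $v_i'=p_i$. Their even periodic extensions are $C^1$ except for a concave corner at $\pi$. So they are stationary solutions, and they form a fan on $[0,\pi/2]$. Theorems \ref{A}, \ref{B} and \ref{C} now give the result. \qed

\section{\sc Convergence in arbitrary dimension}

This section proves Theorem \ref{D}, whose hypotheses we assume. Now $p_0=0$, so $\dot U\ge\ell(\gm,U)$ along every path, and the height itself replaces $\Theta$. A bounded range of heights contains finitely many rest points. At each of them $\ell_u=-H_u\ne0$, by Lemma \ref{rest}. If a stationary solution $v$ has a local minimum at $x$, the supersolution inequality gives $\ell(x,v(x))\le0$. Hence $(x,v(x))\in\mathcal R(v)$.

\begin{Lemma}\label{cut}
Let $v$ be a stationary solution and $w\ge v$ a subsolution, with $\Omega=\{v<w\}\ne\emptyset$. Put $a_*=\inf_\Omega v$, and assume:
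\begin{itemize}
\item[(1)] this infimum is not attained in $\Omega$;
\item[(2)] for some $b>a_*$, we have $\ell(x,a)>0$ whenever $v(x)<a<w(x)$ and $a\le b$.
\end{itemize}
Then there is a transient pair.
\end{Lemma}

\begin{proof}
Decrease $b$ so that no rest point has height in $(a_*,b]$. Put $\tau=\max(v,\min(w,b))$. At almost every point, $(\tau,D\tau)$ equals $(v,Dv)$ or $(w,Dw)$, or else $v<b<w$ and it equals $(b,0)$. By (2), $\tau$ is a subsolution. Also $\tau\not\equiv v$, since $b>a_*$.

By (1), $\tau=v$ on $\{v\le a_*\}$. So $v\ge a_*+\eps$ on the compact set $\{\tau-v\ge\delta\}$, for some $\eps>0$. By (2) and Lemma \ref{rest}, $\ell>0$ at all points with $v(x)\le a\le w(x)$ and $a_*<a\le b$. Hence a path in $\{v\le a<\tau\}$ has increasing height. If it starts over $\{\tau-v\ge\delta\}$, it stays in the compact set
\[
\{(x,a):\ v(x)\le a\le w(x),\ a_*+\eps\le a\le b\}.
\]
There $\dot U\ge\ell\ge c$, so the duration is at most $(b-a_*)/c$.
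\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The implication (c)$\Rightarrow$(b) holds because a bounded family of solutions has only finitely many possible sets $\mathcal R(v)$. By Proposition \ref{trans}, a transient pair contradicts both (a) and (b). So it suffices to find a transient pair when (a) fails, and when (c) fails. This gives (b)$\Rightarrow$(a) and (a)$\Rightarrow$(c).

\emph{Suppose (a) fails.} Let $v,w$ be the envelopes of a bounded solution $u$ that does not converge. Condition (2) holds by Lemma \ref{loop}(a). To prove (1), suppose $x\in\Omega$ and $v(x)=a_*$. Then $x$ is a local minimum of $v$. It is strict, because $\mathcal R(v)$ is finite.

Take a small closed ball $N$ around $x$ with $v>a_*$ on $\partial N$. There are $\eta>0$ and $t_0\ge1$ such that $u\ge a_*+\eta$ on $\partial N\times[t_0,\infty)$. Take $t_n\to\infty$ with $u(x,t_n)\to a_*$. For large $n$ the minimizers are low, so their heights increase. They therefore stay over $N$ during $[t_0,t_n]$. Letting $n\to\infty$ gives $\min_Nu(\cdot,t)\le a_*$ for every $t\ge t_0$. So $w(x)\le a_*+C\operatorname{diam}N$. Shrinking $N$ contradicts $x\in\Omega$. Thus Lemma \ref{cut} applies.

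\emph{Suppose (c) fails.} Let $v_1\ne v_2$ be stationary solutions with $\mathcal R(v_1)=\mathcal R(v_2)$. By (P1), $v=\min(v_1,v_2)$ is stationary. Let $w$ be one of $v_1,v_2$ that differs from $v$. Then $\mathcal R(v)\subset\mathcal R(w)$. So $v$ has no local minimum in $\Omega$, which gives (1).

If (2) fails, there are points with $v(x_n)<a_n<w(x_n)$, $a_n\to a_*$ and $\ell(x_n,a_n)\le0$. We may assume $x_n\to x$. Then $v(x)=a_*$ and $(x,a_*)\in\mathcal R(v)$, so $w(x)=a_*$. The function $\ell(x_n,\cdot)$ is nonnegative at $v(x_n)$ and at $w(x_n)$, and nonpositive at $a_n$. So it has a critical point between $v(x_n)$ and $w(x_n)$. In the limit $\ell_u(x,a_*)=0$, which contradicts nondegeneracy. Thus Lemma \ref{cut} applies again.
\end{proof}

\addcontentsline{toc}{section}{\sc References}
\end{document}
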